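\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\begin{document}

\title{N\'eel order in arbitrarily weakly coupled alternating spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two dimensional (2D) array of antiferromagnetically coupled alternating spin $(S,1/2)$ chains is studied by rigorous methods. For every $S\ge1$, including the $(1,1/2)$ case, its ground state is proved to be N\'eel ordered at all sufficiently small $J_\perp>0$. Both sublattice magnetizations stay bounded away from zero as $J_\perp\to0$, and their difference tends to the moment $S-1/2$ of an isolated chain. This establishes the weak coupling side of the dimensional crossover predicted by spin wave theory, in a model that has no reflection positivity along the chains. Furthermore, the spin gap of an even number $n$ of such chains is shown to close at least as fast as $1/n$.
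\end{abstract}

Quasi-one-dimensional magnets built from two kinds of spin differ from uniform ones in that a single chain is already ordered. By the Lieb--Mattis theorem \cite{LM}, the ground states of an alternating $(S,1/2)$ chain form one multiplet, with spin $S-1/2$ per cell. In the Mn--Cu compounds discussed in Ref.~\cite{TG}, equal spins on neighbouring chains are coupled antiferromagnetically, so these moments cancel and the ground state is a singlet. We ask whether the order survives when that coupling is very weak. Consider an even number $n$ of chains of $L$ cells, periodic in both directions, with
$$
H=J\sum_{i,j}{\bf S}_{i,j}\cdot{\bf S}_{i+1,j}
+J_\perp\sum_{i,j}{\bf S}_{i,j}\cdot{\bf S}_{i,j+1}
-h\sum_{i,j}(-1)^{i+j}S^z_{i,j}.
$$
Here ${\bf S}_{i,j}$ is a spin $S\ge1$ for even $i$ and a spin 1/2 for odd $i$, and the staggered field $h$ selects a direction. We set $J=1$, $\varepsilon=J_\perp$ and $K=\ln(1/\varepsilon)$. The ground state magnetizations are $m_1=\langle S^z_{0,0}\rangle$ and $m_2=-\langle S^z_{1,0}\rangle$.

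Trumper and Gazza \cite{TG} found within spin wave theory that the $(1,1/2)$ array is ordered for every $J_\perp$. Their DMRG results indicate a gap in the two-leg ladder, and they conjectured that the gap of an even number of chains vanishes in the 2D limit. The usual proofs of N\'eel order \cite{DLS,KLS} need reflections through bonds in every direction, and an alternating chain has none. Recently, order was proved for the spin-1/2 square lattice \cite{CWNSK}. It was extended to the strongly coupled Hubbard model and, in three dimensions, to nearly uniform couplings \cite{MS}. Those proofs start from a reflection positive reference model. The closest work in method is the proof of spontaneous magnetization for the ferromagnet in three or more dimensions \cite{OAI}. It uses the rarity of reversed spins at low temperature, whereas in an alternating chain they are common even at $J_\perp=0$.

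Our result for the 2D case is the following. \emph{For every $S\ge1$ there are $\varepsilon_0,c_0>0$ such that, whenever $0<\varepsilon\le\varepsilon_0$, $0<h\le\varepsilon K^{10}$, $n\ge h^{-1/2}$ and $L\ge h^{-5}$,}
\begin{equation}\label{main}
m_2\ge c_0,\qquad \bigl|m_1-m_2-(S-\tfrac12)\bigr|\le K^{-4}.
\end{equation}
Letting $L,n\to\infty$ and then $h\to0$ gives a spontaneous magnetization on both sublattices.

The proof has three parts. We first represent the transverse correlations by a random walk on a random network, Eqs.~(\ref{eta})--(\ref{coll}). We then derive an operator inequality for a single chain, Eq.~(\ref{op}), which keeps the network well connected. The last part combines this with reflection positivity across the chains and lowers $h$ continuously. Constants $C,c>0$ depend only on $S$, and $X\lesssim Y$ means $X\le CY$. Integer parts are omitted.

Write each spin $S$ as $2S$ spins 1/2, called A slots, and call the spins 1/2 of the model B slots. Rotate the sites with $i+j$ odd by $\pi$ about the $y$ axis, so that the N\'eel state becomes $|0\dots0\rangle$. Up to a constant,
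$$
H=-\tfrac12\sum J_{uv}e_{uv}+h\sum n_u ,
$$
where the first sum is over pairs of slots on neighbouring sites and $n_u=|1\rangle\langle1|$. The operator $e_{uv}=(|00\rangle+|11\rangle)(\langle00|+\langle11|)$ equals $1-X_{uv}$, where $X_{uv}$ exchanges the two original spins.

We expand $\langle0\dots0|e^{-2\beta H}|0\dots0\rangle$ in loops \cite{AN}. Strands run upward in imaginary time on the slots with $i+j$ even, and downward on the others. \emph{Bridges} $e_{uv}$ occur at Poisson rate $J_{uv}/2$ and send each of two strands back along the slot of the other. \emph{Cuts} $|0\rangle\langle0|$ occur at rate $h$, and on all slots at the times $\pm\beta$. An open strand has colour 0. A closed loop has either colour, and hence weight 2. Let $D$ be the union of the open strands and $\Omega$ the union of the loops.

Each loop estimate is uniform in $\beta$, and we then let $\beta\to\infty$. This limit gives the ground state $\psi$, with energy $E_0$. Indeed, the lowest state in the $S^z$ sector of the N\'eel state is unique and symmetric in the slots by the Perron--Frobenius theorem. The other sectors lie at least $h$ higher, since in their traces a loop of colour 1 winds around the time axis.

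From now on we look at the chain $j=0$. Put $q_u=\langle n_u\rangle$, with values $q_A$ and $q_B$ on the two kinds of slot. Then $\Prob(u\in\Omega)=2q_u$, and the quantity to be bounded is
\begin{equation}\label{eta}
\eta=2Sq_A-q_B=S-\tfrac12-(m_1-m_2).
\end{equation}

A \emph{sink} $d_u$ changes the colour from 1 to 0 along the direction of the strand, and a \emph{source} is $d_u^\dagger$. Let $Z(U;V)$ be the time ordered expectation of sources at the space-time points $U$ and sinks at the points $V$. If both are at one point, the sink comes first along the strand. The function $G(u,v)=Z(u;v)\in[0,1]$ is the weight of an arc of colour 1 running from $u$ to $v$, and $G(v,v)=q_v$. If $u$ is later than $v$ by $\tau$, then
$$
G(u,v)=\langle d_u\psi|e^{-\tau(H-E_0)}|d_v\psi\rangle .
$$
For the opposite order, $d$ is replaced by $d^\dagger$. Inserting a cut at the start of the arc gives the Ward bound
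\begin{equation}\label{ward}
\sum_u\int d\tau_u\,G(u,v)\le1/h .
\end{equation}
For an interval $I$ of cells, $A_I$ and $B_I$ denote the sums of $d_u$ over its A and B slots. The difference $A_I-B_I$ is the raising operator of the total spin of $I$, so it commutes with every bond inside $I$.

We need three correlation inequalities. A real polynomial is \emph{stable} if it has no zero when all its variables have positive imaginary part. As in Ref.~\cite{OAI}, describe a piece of the network by a polynomial in which $x$ marks colour 1 at an input and $y$ marks colour 0 at an output. A strand that is cut with probability $p$ gives $(1-p)x+y$. A source of weight $\xi$ gives $x+y+\xi$, and a sink of weight $-\zeta$ gives $x+y-\zeta xy$. Two strands interchanged with probability $p$ give
$$
(1-p)(x_1+y_1)(x_2+y_2)+p(x_1+y_2)(x_2+y_1).
$$
All of these are stable. Joining an output to an input is the operation $\partial_x+\partial_y$ at $x=y=0$, which preserves stability, as do limits \cite{BBL}. Hence, for any finite set of points,
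$$
\Phi(\xi,\zeta)=\sum_{U,V}Z(U;V)\,\xi^U(-\zeta)^V
$$
is stable. A similar source polynomial is used in Ref.~\cite{MS}.

For $\xi,\zeta\ge0$ it follows that $\Phi(t\xi,\zeta)=\prod_i(1-\lambda_it)$, with $\lambda_i\ge0$ and $\sum\lambda_i=\sum\xi_uG(u,v)\zeta_v$. Setting $t=-1$ gives a form of Newman's Gaussian bound \cite{Newman},
\begin{equation}\label{gauss}
\sum_{U,V}Z(U;V)\,\xi^U\zeta^V\le\exp\sum_{u,v}\xi_uG(u,v)\zeta_v .
\end{equation}
For a set $U$ of $m$ points, $\Prob(U\subset\Omega)\le2^mZ(U;U)$, and $Z(U;U)=\prod_i\lambda_i$ when $\xi=\zeta=1$ on $U$. The inequality of arithmetic and geometric means gives an unpinned version of the pin test of Ref.~\cite{OAI},
\begin{equation}\label{test}
\Prob(U\subset\Omega)\le\Bigl[\frac2m\sum_{u,v\in U}G(u,v)\Bigr]^m .
\end{equation}

A stable polynomial that is affine in each variable satisfies $\partial_1\Phi\,\partial_2\Phi\ge\Phi\,\partial_1\partial_2\Phi$ at all real points \cite{Branden}. Apply this to the sinks at $z$ and $v$, at $\zeta=0$. The result is a nonnegative quadratic form in the sources at $u$ and $z$, and its discriminant gives
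\begin{equation}\label{ray}
\begin{split}
&\bigl|Z(u,z;z,v)-q_zG(u,v)-G(u,z)G(z,v)\bigr|\\
&\qquad\le2\bigl[q_zG(u,v)G(u,z)G(z,v)\bigr]^{1/2}.
\end{split}
\end{equation}
The same holds when $u$ and $v$ are each summed over a set. In that case we drop the nonpositive terms with two sources in the set, and add the forms over $v$.

The next tool brings distant strands into contact without changing $H$. Fix $w\ge1$ and $\delta\le1/(2w)$. Divide time into steps of length $\delta$, separated by \emph{slices}. In each step divide the chain into windows of $2w$ cells, displaced by $w$ cells from one step to the next. A window during one step is a \emph{box}. Condition on the cuts and on the bridges that are not internal to a box. A box that meets none of them contributes, up to a constant, the sum of all words $e\cdots e$ in its internal bonds. A word of length $k$ has weight $(\delta/2)^k/k!$.

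Let $\Gamma$ be an ordered product of \emph{gates}, one for each pair of slots of the window. The gate is $(1+gX_{uv})/(1+g)$ for equal orientations and $1+ge_{uv}$ for opposite ones. In both cases it has the form $1+g'(X_{uv}-1)$ with $|g'|\le g$. Moreover, $X_{uv}$ is a product of at most $8w$ exchanges $1-e$ on bonds of the window. So $\Gamma-1$ is a combination of nonempty words of length $k\lesssim w^3$, each with a coefficient of modulus at most $2(Cw^22^{8w}g)^{\max(1,k/8w)}$. This is less than $\frac12(\delta/2)^k/k!$ if
$$
g=(\delta/w)^{Cw}.
$$
We may therefore replace the empty word by $\Gamma$, and compensate by multiplying the other weights by factors between $1/2$ and $3/2$.

The result is a new positive loop expansion of the same operator. It gives the same $Z(U;V)$ for points on slices, or in boxes left unmodified, so $w$ and $\delta$ can be chosen anew in each estimate. A gate either lets its two strands pass or, if it is \emph{active}, interchanges their continuations. We call bridges, cuts and active gates \emph{marks}, and assign a gate the rate $g$. Inserting a mark changes the number of loops by at most one and affects at most two boxes. It therefore multiplies the weight by at most $C$ times its rate. In particular, a box meets a mark with probability $\lesssim w\delta$.

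As a first application, suppose that $\eta\le1/10$. Then $2q_A=(q_B+\eta)/S\le3/5$, so an A slot is in $D$ with probability at least $2/5$. Take $w=1$ and a small constant $\delta$. If $a\in D$ and $b\in\Omega$ share a box without marks, activating their gate puts $b$ in $D$ at the cost of a factor $g/2$. Hence $2m_2=\Prob(b\in D)$ is bounded below. For a constant $c_0\le1/5$ and $\eta\le c_0/2$ we obtain
\begin{equation}\label{imb}
m_2\ge c_0,\qquad 2S(1-2q_A)=2S-1+2m_2-2\eta\ge1+c_0 .
\end{equation}

The random walk is obtained by the exposure argument of Ref.~\cite{OAI}. Reveal the bridges, the cuts, the loops, and the gates that the loops meet. The gates between two strands of $D$ remain independent, apart from the condition that no loop closes in $D$. Let $\Pi$ be the matrix that sends each segment of $D$ to its successor, and let $P$ be its mean without that condition. Then $P$ describes a random walk on $D$, killed at the cuts, and its row and column sums are at most one.

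The determinant of $1-\Pi$ is the indicator that no loop closes. The $(u,v)$ entry of its adjugate is the indicator that $v$ equals or follows $u$, and that no loop closes except possibly theirs. A gate changes $\Pi$ by a matrix of rank one, so every minor is averaged by replacing $\Pi$ with $P$. With $G_D=(1-P)^{-1}$, set to zero outside $D$, this gives
\begin{equation}\label{walk}
G(u,v)=\E\bigl[G_D(u,v)-\delta_{uv}1_{v\in D}\bigr].
\end{equation}
To make $1-P$ invertible, one cuts each segment with an extra unrevealed probability that is sent to zero. Any revealed event can be inserted on both sides of (\ref{walk}), provided that on the left $D$ is enlarged by the strand of the arc.

Call a box \emph{good} if no bridge or cut meets it and none of its revealed gates is active. Let $\mathcal B$ be the event that one of some given boxes is not good, or that one of some given sets misses $D$. Then (\ref{walk}) gives
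\begin{equation}\label{bad}
\E[G_D(v,v);\mathcal B]\le\Prob(\text{one of the boxes meets a mark, or one of the sets lies in }\Omega).
\end{equation}

Observe the walk at its visits to the slices, and denote its kernel again by $P$. In a good box, $P(z,z')\ge g/4$ for every entrance $z$ and exit $z'$ in $D$. The function $\varphi=G_D(\cdot,v)$ satisfies $0\le\varphi\le\varphi(v)$, and $P\varphi=\varphi$ away from $v$. Let $\mathcal E_\tau$ be the sum of $P(z,z')[\varphi(z)-\varphi(z')]^2$ over the step that begins at $\tau$. Since $\langle\varphi,(1-P)\varphi\rangle=\varphi(v)$ and $\E\varphi(v)\le1$,
\begin{equation}\label{energy}
\sum_\tau\E\,\mathcal E_\tau\le2 .
\end{equation}

We now show that the A and B slots fluctuate together. Suppose that $\eta\le c_0/2$, and that $\|A_I\psi\|^2\le C_1|I|$ for intervals of up to $4w$ cells. Fix a set of sinks $v$ at time zero, and a union $I$ of windows in the step that begins at $\tau>0$. Let $F_A$ and $F_B$ be the sums of $G(u,v)$ over these sinks and over the A or B slots $u$ of $I$ at time $\tau$. If $w$ is a large enough constant, depending on $S$ and $C_1$, then
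\begin{equation}\label{coll}
F_A\le C_w\Bigl(|F_A-F_B|+\sum_v\E{\sum}'|\varphi(a)-\varphi(b)|+\delta F^*\Bigr).
\end{equation}
The primed sum runs over the A points $a$ and B points $b$ of $D$ at time $\tau$ that share a good box. The quantity $F^*$ is the maximum, over the step, of the sum of $G(u,v)$ over the sinks and over all slots in or adjacent to $I$. The constant $C_w$ does not depend on $\delta$.

To prove this, fix a sink and a box. Given an arc from $b$ to $v$, the point $a$ lies outside the enlarged $D$ only if it is on another loop, which has colour 1 half of the time. So (\ref{walk}) and (\ref{ray}) give, for any $\theta>0$,
$$
\E[1_{a\in D}\varphi(b)]\ge[1-2(1+\theta)q_A]\,G(b,v)-2(1+1/\theta)\,G(b,a)G(a,v).
$$
Positivity, translation invariance and the Schwarz inequality give $\sum_bG(b,a)\le C\sqrt{C_1w}$ within the box. Sum over its $4Sw$ points $a$ and $2w$ points $b$, and divide by $2w$. By (\ref{imb}), for small $\theta$ and large $w$ the right side is at least
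$$
(1+c_0/2)\sum_bG(b,v)-(c_0/4)\sum_aG(a,v).
$$
The event that the box is good contributes at most $\sum_aG(a,v)+\E\sum'|\varphi(a)-\varphi(b)|$ to the left side.

If the box is not good, it meets a mark. Delete the mark. If the arc passed through it, restart the arc at its last passage or, for a gate, at its last exit from the box. A box containing the new source has no active gate, so up to a constant it has its unmodified weight. This contribution is therefore at most $C_w\delta$ times the weight of the arcs that start in or next to the box during the step. Summing over boxes and sinks gives (\ref{coll}). The proof applies equally to $\tau<0$.

We turn to an isolated ring of $\ell$ cells with $h=0$. Here $\psi$ is the ground state with $S^z=M_0=(S-1/2)\ell$. Thus $\eta=0$, and $A\psi=B\psi$ for the sums over the whole ring. We first show that
\begin{equation}\label{W}
\|A\psi\|^2\lesssim\ell .
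\end{equation}
Let $U$ consist of $2S-1$ slots of each spin $S$ at time zero, and put $N=|U|=(2S-1)\ell$. Open the original network at $U$. Its stable polynomial $\mathcal P$ is a positive combination of products of factors $x_u+y_v$, for strands from $u$ to $v$, and $y_v$, for strands arriving from the boundary. When all $x_u$ equal $x$ and all $y_u$ equal $y$,
$$
\mathcal P=\sum_kp_k(x+y)^{N-k}y^k ,
$$
where $k$ counts the open strands that meet $U$.

Consider the $\ell$ bonds that join a B slot to the slot outside $U$ on its right. Suppose that the only bridges in the time interval $[-1,1]$ are two on each of these bonds, one before and one after time zero. Open strands can then cross time zero only at $U$. At least $N$ of them run from $-\beta$ to $\beta$, so $k=N$. A bridge changes the number of loops by at most one, so this pattern has probability at least $e^{-C\ell}$. Hence $p_N\ge e^{-CN}\sum_kp_k$.

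The function $\ln\sum_kp_kM^k$ is convex in $\ln M$. So for a large constant $M\ge4$, the mean of $k$ with the weights $p_kM^k$ is at least $7N/8$. At the point $x_u=1-M$, $y_u=M$, all the factors are positive, and by symmetry
$$
(\partial_{x_u}+\partial_{y_u})\ln\mathcal P\le\tfrac28+\tfrac1M\le\tfrac12 .
$$
Now insert a sink of weight $-\zeta$ before each output. The polynomial stays stable, and at $\zeta=0$ we have $\partial_\zeta\ln\mathcal P=\sum_u(y_u^2\partial_{y_u}\ln\mathcal P-y_u)\le NM^2/2$.

We close the strands one at a time by the barrier method of Marcus, Spielman and Srivastava \cite{MSS}. Put $\partial=\partial_{x_u}+\partial_{y_u}$ and move $(x_u,y_u)$ by $(t,t)$, at $\zeta=0$. The starting point lies above the zeros, meaning that $\mathcal P$ stays positive when any $x$ or $y$ variables increase. Along the line, therefore, $\mathcal P\propto\prod_i(1+\lambda_it)$ with $\lambda_i\ge0$ and $\sum\lambda_i\le1/2$. At $t=-1$ no zero has been crossed, and $0<\partial\ln\mathcal P\le1$.

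Let $f(t)$ be the logarithmic derivative of $\mathcal P$ in any other variable, including $\zeta$. By stability $f$ maps the upper half plane into the closed lower one, so it is decreasing and convex for $t\ge-1$. The corresponding logarithmic derivative of $\partial\mathcal P$ at $t=-1$ is
$$
f(-1)+\frac{f'(-1)}{\partial\ln\mathcal P}\le f(-1)+f'(-1)\le f(0).
$$
Since $\partial\ln\mathcal P$ only decreases when the other $x$ and $y$ variables increase, the new point lies above the zeros of $\partial\mathcal P$. The step can thus be repeated for every $u\in U$.

Applying $\partial$ at $x_u+y_u=-1$ closes the strand with a source of weight $-1$. The final polynomial is therefore proportional to $1+\zeta\sum_{u,v\in U}G(u,v)+\cdots$, and this sum is at most $NM^2/2$. Averaging over the choice of slots in $U$ gives (\ref{W}).

Next we show that spin raising excitations of the ring decay quickly. Put
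$$
\mathcal F(\tau)=\langle A\psi|e^{-\tau(H-E_0)}|A\psi\rangle,\qquad F=\mathcal F/(2S\ell).
$$
Then $F$ decreases from $F(0)\lesssim1$ to zero. For a single A sink and $I$ the whole ring, $F_A=F_B=F$. By (\ref{W}) and positivity, the hypotheses of (\ref{coll}) hold. We take $\ell$ to be a multiple of $2w$, and $\delta$ a constant small enough to absorb $F^*\le2F$. The Schwarz inequality then gives $F(\tau)\lesssim\mathcal D_\tau$, where
$$
\mathcal D_\tau=\E\sum P(z,z')\bigl[\sqrt{\varphi(z)}-\sqrt{\varphi(z')}\bigr]^2
$$
is summed over the step that begins at $\tau$.

Let $f=\varphi\ln[\varphi/\varphi(v)]\le0$. Since $P\varphi=\varphi$, the expected sum of $Pf-f$ over a step is at least $\mathcal D_\tau$. There are no cuts, so $P$ is doubly stochastic and the sum over all steps between two slices telescopes. By Jensen's inequality, each end contributes at most $F\ln(C\ell/F)$. Sending the upper end to infinity, we get
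$$
\sum_{\tau'\ge\tau}F(\tau')\lesssim F(\tau)\ln\frac{C\ell}{F(\tau)} ,
$$
where the sum is over slices. As long as $F\ge\ell^{-4}$, the left side decays at a rate of at least $c/\ln\ell$. Hence $F(t)\le\ell^{-4}$ for some $t\lesssim\ln^2\ell$.

To go beyond this time, sum the sources at time $\tau+\tau'$ and the sinks at time zero over the A slots. At time $\tau'$ insert $\sum_z\pm n_z=M_0-S^z$, with the plus sign on A slots. This operator equals $-1$ in the intermediate states, while $\sum_z\pm q_z=0$. So (\ref{ray}) gives
$$
\mathcal F(\tau+\tau')\lesssim\ell\,\mathcal F(\tau)\mathcal F(\tau')+\ell\,[\mathcal F(\tau+\tau')\mathcal F(\tau)\mathcal F(\tau')]^{1/2}.
$$
Thus $\mathcal F(\tau+\tau')\lesssim\ell^2\mathcal F(\tau)\mathcal F(\tau')$. For large $\ell$ it follows that $\mathcal F(kt)\le e^{-2k}$ for all $k\ge1$.

These bounds yield an inequality valid in every state of the ring. Define
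$$
Y=t(H-E_0)+M_0-S^z,\qquad V=e^{\zeta A^\dagger}e^{\zeta A}\quad(\zeta>0).
$$
The expectation $\langle\psi|(Ve^{-Y})^k|\psi\rangle$ is the left side of (\ref{gauss}), with source weights $\zeta e^{p}$ and sink weights $\zeta e^{-p}$ at the times $pt$. In the exponent, a source $p\ge1$ periods after a sink contributes $\zeta^2e^p\mathcal F(pt)\le\zeta^2e^{-p}$. A source $p\ge0$ periods before a sink contributes at most $C\zeta^2\ell e^{-p}$, by (\ref{W}) and $[A,A^\dagger]\le2S\ell$. The expectation is thus at most $e^{C\zeta^2\ell k}$.

The matrix $e^{-Y/2}Ve^{-Y/2}$ is symmetric, irreducible and entrywise nonnegative, and $\psi\ge0$. Its norm is therefore at most $e^{C\zeta^2\ell}$. For disjoint intervals $I$ of $w$ cells, $V$ dominates $\prod_I(1+\zeta^2A_I^\dagger A_I)$ entrywise, so this product obeys the same norm bound. Operator monotonicity of the logarithm gives
$$
\sum_I\ln(1+\zeta^2A_I^\dagger A_I)\le C\zeta^2\ell+Y .
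$$
Taking $\zeta\to0$, and then $\zeta=1/(2Sw)$, we obtain for any $w\le\ell$
\begin{equation}\label{op}
Y\ge0,\qquad\sum_IA_I^\dagger A_I\lesssim\ell+w^2Y .
\end{equation}

We return to the 2D array, with $\varepsilon$ small and $h,n,L$ as in (\ref{main}). For an interval of $\Lambda$ cells define
$$
\alpha_\Lambda(\tau)=\Lambda^{-2}\langle A_I\psi|e^{-\tau(H-E_0)}|A_I\psi\rangle .
$$
Define $\nu_\Lambda(\tau)$ in the same way with $A_I-B_I$, and $\gamma(\tau)$ with a single $d_u$ and no prefactor. In each case we take the maximum over the two time orders, and for $\gamma$ also over the kind of slot. All three functions decrease with $\tau$. Assume for the moment that
\begin{equation}\label{hyp}
\eta\le K^{-4},\qquad\alpha_\Lambda(0)\le\Lambda^{-1/2}\quad\text{for }1/\varepsilon\le\Lambda\le L/2 .
\end{equation}
We will show that these inequalities then hold strictly.

Apply (\ref{op}) to $\ell\approx1/\varepsilon$ consecutive cells of one chain. Comparison with a product of ring ground states shows that the ring Hamiltonian of these cells has an excess energy $\lesssim1+\ell(\varepsilon+h)$ in $\psi$. Hence $\langle Y\rangle\le\ell(\eta+C\varepsilon K^{12})$, and
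\begin{equation}\label{local}
\eta\ge-C\varepsilon K^{12},\qquad\|A_I\psi\|^2\lesssim|I|\quad\text{for }|I|\le K^2 .
\end{equation}

Let $\pi_w$ be the probability that all A slots of $w$ consecutive cells lie in $\Omega$ on a given slice. Choose $m$ of these cells at random and one A slot in each. On average, the bracket in (\ref{test}) is at most $3/5+Cm\alpha_w(0)$. We take $m=cw$ or $m=c\sqrt w$, using (\ref{local}) or (\ref{hyp}) respectively. This gives
\begin{equation}\label{gaps}
\pi_w\lesssim e^{-cw}\quad(w\le K^2),\qquad\pi_w\lesssim e^{-c\sqrt w}\quad(w\ge1/\varepsilon).
\end{equation}

Three estimates relate $\alpha$, $\nu$ and $\gamma$. The first comes from (\ref{coll}), which applies by (\ref{local}). Take the A slots of $I$ as sinks and divide by $\Lambda^2$. By (\ref{energy}), we can choose $\tau\in[T/2,T]$ so that $\E\mathcal E_\tau\lesssim1/T$ on average over the sinks and the two time orders. The Schwarz inequality bounds the three terms on the right by constants times
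$$
(\alpha_\Lambda\nu_\Lambda)^{1/2},\qquad(\Lambda T)^{-1/2},\qquad\delta(\alpha_\Lambda+\nu_\Lambda+1/\Lambda),
$$
with the functions evaluated at $\tau$. In the last term we used that a neighbouring chain has the correlations of this one with the time order reversed. With $\delta$ a small constant, we get for $T\ge1$
\begin{equation}\label{conv}
\alpha_\Lambda(T)\lesssim\nu_\Lambda(T/2)+(\Lambda T)^{-1/2}+1/\Lambda .
\end{equation}

The second estimate uses reflections in the planes between chains, which are symmetries of $H$. Let $\rho_k$ be the spectral measure of
$$
n^{-1/2}\sum_j(-1)^je^{ikj}\sum_{i\in I}S^x_{i,j}\,\psi ,
$$
written in terms of the original spins, with $|k|\le\pi$. Gaussian domination \cite{DLS,KLS} states that shifting the $x$ components in the squared differences on the interchain bonds by arbitrary real numbers cannot lower the ground state energy. Its proof uses only these reflections. To second order it gives the first bound in
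$$
\int\frac{d\rho_k}E\lesssim\frac\Lambda{\varepsilon k^2},\qquad
\int\frac{d\rho_k}E\lesssim\frac\Lambda h,\qquad
\int E\,d\rho_k\lesssim1+(\varepsilon+h)\Lambda .
$$
The second bound is (\ref{ward}). The third is the $f$-sum rule, to which the bonds inside $I$ do not contribute.

Let $\Lambda\ge1/\varepsilon$. The weight of $\rho_k$ in $[E,2E]$ is at most $C\Lambda\min\{\varepsilon K^{10}/E,\,E/(\varepsilon k^2)\}$. Its average over $k\ne0$ is $\lesssim K^5\Lambda$. The mode $k=0$ has a total weight $\lesssim K^5\Lambda h^{-1/2}$, and it enters the average with the factor $1/n\le h^{1/2}$. The weight above $E=1$ is $\lesssim\Lambda$, and the averaged weight below $1/T'$ is $\lesssim\Lambda^2\gamma(T')$. Summing over dyadic intervals, we obtain for any $T\ge0$ and $T'\ge2$
\begin{equation}\label{ir}
\nu_\Lambda(T)\lesssim K^5\,\frac{\ln T'}\Lambda+\gamma(T').
\end{equation}

The third estimate replaces the missing reflections along the chains. A \emph{row} is a set of $R$ consecutive cells on a slice $\tau$. It is good if the boxes just above and below it are good, and each of its half-windows contains an A point of $D$. By (\ref{bad}), the event that it is not good has weight $\lesssim R(\delta+\pi_w)$. In a good row, any two neighbouring half-windows share a box. Summing differences of $\varphi$ along the row, and averaging over one A point of $D$ from each half-window, we find for every point $z$ of the row
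\begin{equation}\label{row}
\varphi(z)\lesssim\frac wR\sum_{a\in\text{row}}\varphi(a)+\bigl[R(\mathcal E_{\tau-\delta}+\mathcal E_\tau)/g\bigr]^{1/2}.
\end{equation}
Take $z$ on the same slot as $v$, and choose $\tau\in[T/2,T]$ by (\ref{energy}). The expectation of the first term is $\lesssim w[\alpha_R(\tau)\gamma(\tau)]^{1/2}$. Therefore
\begin{equation}\label{wide}
\gamma(T)\lesssim w^2\alpha_R(T/2)+(R/gT)^{1/2}+R(\delta+\pi_w).
\end{equation}

The gates are very weak, so (\ref{wide}) is useful only for very large $T$. This does no harm, because (\ref{ir}) depends on $T'$ only through its logarithm. For $R\ge1/\varepsilon$, choose $\delta=R^{-3}$ and $w$ such that $\pi_w\le R^{-3}$. By (\ref{gaps}), we can take $w=C\ln R$ if this is at most $K^2$, and $w=\max(1/\varepsilon,C\ln^2R)$ otherwise. Put $T_R=R^5/g$. Since $\ln(1/g)\lesssim w\ln R$, both $w$ and $\ln T_R$ are at most $R^{1/100}$. Moreover, $\ln T_R\lesssim K^2$ for $R\le\varepsilon^{-2}$.

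Inserting (\ref{conv}) and (\ref{ir}) in (\ref{wide}), with $T'=T_{R^2}$, gives
$$
\gamma(T_R)\lesssim R^{1/50}\bigl[K^5R^{-49/50}+\gamma(T_{R^2})\bigr].
$$
For $R\ge1/h$, the bound (\ref{ward}) gives $\gamma(T_R)\le R^{-4}$ directly. By downward induction on $R$,
\begin{equation}\label{scales}
\gamma(T_R)\le R^{-4/5}\qquad\text{for all }R\ge1/\varepsilon .
\end{equation}

We can now improve the second inequality in (\ref{hyp}). By the $f$-sum rule, the weight of $A_I\psi$ above the energy $1/T$ is $\lesssim\Lambda T$. Thus $\alpha_\Lambda(0)\lesssim\alpha_\Lambda(T)+T/\Lambda$. Take $T=\Lambda^{1/3}$ and $T'=T_\Lambda$ in (\ref{conv}) and (\ref{ir}). Then (\ref{scales}) gives $\alpha_\Lambda(0)\lesssim\Lambda^{-2/3}$, which is strictly below $\Lambda^{-1/2}$ for small $\varepsilon$.

It remains to bound $\eta$. Take a rectangle of $\Lambda$ cells of the chain, between the slices $0$ and $\tau\in[T/2,T]$. By (\ref{eta}) and (\ref{walk}), $\Lambda\eta$ is the expected sum of $\pm[G_D(v,v)-1]$ over the points $v\in D$ of its base, with the plus sign on A points. For an A point $v$, let $Q(v,z)$ be the probability that the walk first leaves the rectangle at $z$. Then
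$$
G_D(v,v)-1=\sum_zQ(v,z)G_D(z,v),\qquad\sum_vG_D(z,v)Q(v,z)\le G_D(z,z)-1 ,
$$
since the last sum counts distinct walks from $z$ back to $z$.

Exits through the base occur at B points, so they are cancelled by the negative terms. An exit through a side, or to another chain, uses a bridge or a gate. We root the closed walk at the segment entering that bridge or gate. By (\ref{walk}), all such exits contribute at most a constant times their total rate, that is, $\lesssim T+\varepsilon T\Lambda$.

For an exit $z$ at the top, consider the row centred at $z$. If it is not good, we use the bound $G_D(z,z)$ and (\ref{bad}). If it is good, we use (\ref{row}) and $\sum_zQ(v,z)\le1$. With $R\le\Lambda$ and $\tau$ chosen by (\ref{energy}), the result is
\begin{equation}\label{flux}
\eta\lesssim\frac wR\,\Lambda\,\alpha_{4\Lambda}(T/2)+(R/gT)^{1/2}+R(\delta+\pi_w)+T(\varepsilon+1/\Lambda).
\end{equation}
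Now choose
$$
\Lambda=1/\varepsilon,\quad T=K^{-5}/\varepsilon,\quad R=K^{13},\quad\delta=K^{-18},\quad w=C\ln K .
$$
Equations (\ref{conv}), (\ref{ir}) and (\ref{scales}), with $T'=T_{1/\varepsilon^2}$, give $\Lambda\alpha_{4\Lambda}(T/2)\lesssim K^7$. Also $\ln(1/g)\lesssim\ln^2K$. Every term in (\ref{flux}) is then $\lesssim K^{-5}$, so $\eta<K^{-4}$ for small $\varepsilon$.

At the largest field, $h=\varepsilon K^{10}$, the inequalities (\ref{hyp}) hold without any assumption. The bound (\ref{ward}) and the $f$-sum rule give $\alpha_\Lambda(0)\lesssim h^{-1/2}/\Lambda\le K^{-5}\Lambda^{-1/2}$. In the rectangle, (\ref{ward}) bounds the exits at the top by $C/(hT)$ per site for a suitable $\tau$, and so $\eta\lesssim K^{-5}$. In a finite system the ground state depends continuously on $h>0$. Since (\ref{hyp}) implies its strict version, it persists as $h$ is lowered through the whole stated range. Together with (\ref{imb}) and (\ref{local}), this proves (\ref{main}).

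Finally, we consider the gap conjectured in Ref.~\cite{TG} to vanish with the number of chains. Let $\Delta_n$ be the upper limit, as $L\to\infty$, of the spin gap of $n$ periodically coupled chains at $h=0$. \emph{For $0<\varepsilon\le\varepsilon_0$ and all sufficiently large even $n$,}
$$
\Delta_n\le C/n .
$$
To see this, write $E_0(h)$ for the ground state energy and take $h=n^{-2}$. The variational principle and (\ref{main}) give $E_0(0)-E_0(2h)\ge c\,h\,nL$.

By rotation invariance the field may instead point along $x$. In the Trotter limit it is then a uniform distribution of sources and sinks. The bound (\ref{gauss}) at zero field, with the Perron--Frobenius argument used for (\ref{op}), gives $E_0(0)-E_0(2h)\lesssim h^2\chi\,nL$. Here $\chi$ is the staggered susceptibility per cell at $h=0$. By the $f$-sum rule, $\chi$ is at most $C$ divided by the square of the spin gap. Hence $\Delta_n^2\lesssim h=n^{-2}$.

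The threshold $\varepsilon_0$ is not explicit and is certainly very small. The argument does not reach $J_\perp\sim J$, and it says nothing about the quadratic gap law fitted for two legs in Ref.~\cite{TG}. What it establishes is that, in two dimensions, no disordered phase separates the isolated ferrimagnetic chains from the N\'eel state.

\end{document}
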